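\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\usepackage[margin=1.39in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\Cat}{\operatorname{Cat}_{\infty}^{\operatorname{ex}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[$K$-theory of locally compact modules]{$K$-theory of locally compact modules\\ via open subcomplexes}
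\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braunling's theorem computing every localizing invariant of the category of locally compact modules over the integers of a number field. A bounded complex of such modules has an open compactly generated subcomplex. Together with the second isomorphism theorem for Verdier quotients, this replaces the localization theory of exact categories and the cone construction of the earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $F$ with ring of integers $\OO$, with $r$ real and $s$ complex places. Write $\LCA_{\OO}$ for the exact category of locally compact $\OO$-modules, $\Cat$ for the $\infty$-category of small stable $\infty$-categories, and $\mathsf{A}$ for an arbitrary stable $\infty$-category. This note gives a new proof of the main result of \cite{Bra}:

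\begin{theoremannounce}[Braunling]
Each localizing invariant $K\colon\Cat\to\mathsf{A}$ gives rise to a canonical fiber sequence
\[
K(\OO)\longrightarrow K(\RR)^{r}\oplus K(\CC)^{s}\longrightarrow K(\LCA_{\OO}),
\]
whose first map is induced by the ring homomorphism $\OO\to\OO\otimes_{\ZZ}\RR\cong\RR^{r}\times\CC^{s}$.
\end{theoremannounce}

This is Theorem \ref{thm_main} below. The case $\OO=\ZZ$, for second countable groups, is due to Clausen \cite[Theorem 3.4]{Cla}. He identifies the derived category with an $\infty$-categorical cone of $\Perf(\ZZ)\to\Perf(\RR)$, using a computation of derived Hom groups by Hoffmann and Spitzweck \cite{HS}. Braunling classifies the injective and projective modules, verifies Schlichting's $s$-filtering conditions, and applies Schlichting's localization theorem. The shortest earlier proof known to us is by Braunling, Henrard and van Roosmalen \cite{BHR}, and it covers all orders in semisimple $\mathbb{Q}$-algebras. It relies on the localization theory of one-sided exact categories. It forms a one-sided exact quotient, passes to its exact hull, forms a second quotient, and identifies the result by means of a torsion pair in a third quotient.

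We form no quotient of exact categories. Instead we apply local compactness to a whole complex at once:

\begin{proposition}\label{prop_intro}
Every bounded complex in $\LCA_{\OO}$ has a subcomplex whose terms are open and compactly generated.
\end{proposition}

The proof takes a few lines, see Proposition \ref{prop_open}. It shows that every object of the derived category is an extension of a discrete complex by a compactly generated one. For formal reasons, this alone yields a Mayer--Vietoris square for $K$. The subcomplex need not be functorial, nor compatible with exact sequences. It remains to see that the two kinds of complexes intersect in $\Perf(\OO)$, and that the compactly generated ones have the same invariants as $\OO\otimes_{\ZZ}\RR$. Both checks are short. Beyond Pontryagin duality they use three classical facts about locally compact groups, and no structure theorem for modules is assumed. The argument also works for orders (Remark \ref{rmk_orders}).

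Much of the outline is inherited. The square in Diagram \ref{eq_square} is the derived form of the one in \cite{Bra}. The two Eilenberg swindles are those of \cite{Cla}, where the idea is credited to Lurie. Dividing out the compact modules to isolate the vector modules is done in \cite{Bra,BHR}, and forgetting the topology is used as an exact functor in \cite{HS}. The formal Lemma \ref{lem_iso} is known as well; see \cite{JK} for a study of the situation it describes. Our contribution is the observation that Proposition \ref{prop_intro} makes this lemma applicable, together with the direct arguments of \S\ref{sect_open}.\medskip

\textit{Conventions:} We use \cite{Buh} for exact categories and \cite{BGT} for localizing invariants, and enlarge the universe so that our categories are small. For an exact category $\mathsf{E}$, we write $\Db(\mathsf{E})$ for its bounded derived $\infty$-category and $K(\mathsf{E})$ for $K(\Db(\mathsf{E}))$. For a ring $R$, we put $K(R)=K(\Perf(R))$. Subcategories are full and closed under isomorphism. In a stable $\infty$-category, $\Hom$ refers to the homotopy category. Full faithfulness and equivalences of stable $\infty$-categories are detected on homotopy categories, and passing to homotopy categories commutes with Verdier quotients \cite[\S5]{BGT}. All we use about $K$ is that $K(0)=0$ and that $K(\mathcal{A})\to K(\mathcal{S})\to K(\mathcal{S}/\mathcal{A})$ is a fiber sequence for each stable subcategory $\mathcal{A}\subseteq\mathcal{S}$.

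\section{Locally compact modules and their derived category}

An object of $\LCA_{\OO}$ is a locally compact Hausdorff abelian (LCA) group on which $\OO$ acts by continuous endomorphisms. Morphisms are continuous and $\OO$-linear. Admissible monics are the closed embeddings, and admissible epics are the open surjections. Pontryagin duality is an exact anti-equivalence of $\LCA_{\OO}$ which exchanges compact and discrete modules.

A module is \emph{compactly generated} if some compact subset generates it as a group. It is a \emph{vector module} if its underlying topological group is isomorphic to some $\RR^{n}$. Duals of vector modules are vector modules. We need the following classical facts about groups.

\begin{enumerate}
\item[(G1)] A compactly generated LCA group is isomorphic to $\RR^{a}\times\ZZ^{b}\times C$ with $a,b$ finite and $C$ compact \cite[Theorem 9.8]{HR}.
\item[(G2)] A closed subgroup of a compactly generated LCA group is compactly generated \cite[Theorem 2.6]{Mos}.
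\item[(G3)] The group $\RR$ is projective in the exact category $\LCA$ of LCA groups \cite[Theorem 3.3]{Mos}.
\end{enumerate}

Put $\T:=\Db(\LCA_{\OO})$. As $\LCA_{\OO}$ has kernels, it is idempotent complete, and the generalities on derived categories in \cite[\S10]{Buh} and \cite{Kel} give the following.

\begin{enumerate}
\item[(D1)] A degreewise exact sequence of bounded complexes gives a fiber sequence in $\T$. In particular, a stable subcategory which contains the terms of a bounded complex contains the complex.
\item[(D2)] A bounded complex $E$ is zero in $\T$ if and only if it is acyclic. This means that each $d\colon E^{i-1}\to Z^{i}(E)$ is an open surjection, where the cycles $Z^{i}(E)$ carry the subspace topology.
\item[(D3)] For bounded complexes $X$ and $Y$, the group $\Hom_{\T}(X,Y)$ consists of chain maps up to homotopy if the terms of $X$ are projective, or if those of $Y$ are injective.
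\end{enumerate}

We write $\Mod(R)$ for the category of all $R$-modules and $\Mod_{fg}(R)$ for the finitely generated ones. We identify $\Mod(\OO)$ with the discrete objects of $\LCA_{\OO}$, and abbreviate $M_{\RR}:=M\otimes_{\ZZ}\RR$.

\begin{lemma}\label{lem_vector}
The category of vector modules is equivalent to $\Mod_{fg}(\OO_{\RR})$. Vector modules are projective and injective in $\LCA_{\OO}$.
\end{lemma}

\begin{proof}
Continuous homomorphisms $\RR^{m}\to\RR^{n}$ are the same as linear maps, which gives the first claim. As $\OO_{\RR}$ is semisimple, every vector module is a direct summand of some $\OO_{\RR}^{n}$. For $G\in\LCA_{\OO}$, restriction is a bijection
\[
\Hom_{\LCA_{\OO}}(\OO_{\RR},G)\longrightarrow\Hom_{\LCA}(\RR,G).
\]
Its inverse sends $f$ to the map $a\otimes t\mapsto af(t)$, which is seen to be continuous by choosing a $\ZZ$-basis of $\OO$. So vector modules are projective by (G3), and injective by duality.
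\end{proof}

\begin{definition}
Let $\T_{D}$, $\T_{C}$, $\T_{\RR}$ and $\T_{cg}$ be the subcategories of $\T$ whose objects are isomorphic to a bounded complex of discrete, compact, vector and compactly generated modules, respectively.
\end{definition}

For a module or complex $X$, let $X_{\delta}$ denote $X$ with the discrete topology.

\begin{lemma}\label{lem_ff}
The bounded derived categories of discrete, of compact and of vector modules embed fully faithfully in $\T$. In particular, their essential images $\T_{D}$, $\T_{C}$ and $\T_{\RR}$ are stable subcategories. For $X\in\T_{D}$, the map $X_{\delta}\to X$ is an isomorphism in $\T$.
\end{lemma}

\begin{proof}
The inclusion $\Mod(\OO)\to\LCA_{\OO}$ is left adjoint to $(-)_{\delta}$, and the unit is the identity. Both functors are exact. Applied degreewise, they therefore form an adjoint pair on derived categories, again with invertible unit. Hence the left adjoint is fully faithful, and the counit $X_{\delta}\to X$ is invertible on its essential image. The compact case follows by Pontryagin duality. The vector case follows from Lemma \ref{lem_vector} and (D3).
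\end{proof}

\begin{lemma}\label{lem_mink}
If $M$ is a bounded complex in $\Mod_{fg}(\OO)$, the fiber of the natural map $M\to M_{\RR}$ lies in $\T_{C}$.
\end{lemma}

\begin{proof}
The map factors as $M\twoheadrightarrow M/M_{\mathrm{tors}}\hookrightarrow M_{\RR}$. The kernel of the first arrow is a complex of finite modules, and the cokernel of the second is a complex of tori. Now use (D1).
\end{proof}

\section{Decomposing complexes}\label{sect_open}

We begin with the observation on which the proof rests.

\begin{proposition}\label{prop_open}
Every bounded complex $X$ in $\LCA_{\OO}$ has a subcomplex $U$ such that each $U^{i}$ is open in $X^{i}$ and compactly generated. Consequently there is a fiber sequence $U\to X\to X/U$ with $U\in\T_{cg}$ and $X/U\in\T_{D}$.
\end{proposition}

\begin{proof}
Starting in the lowest degree, choose compact neighbourhoods $N^{i}$ of $0$ in $X^{i}$ with $d(N^{i-1})\subseteq N^{i}$. Let $U^{i}$ be the submodule generated by $N^{i}$. It is open, hence closed with discrete quotient, and $d(U^{i-1})\subseteq U^{i}$. If $\beta_{1},\dots,\beta_{n}$ is a $\ZZ$-basis of $\OO$, the compact set $\bigcup_{k}\beta_{k}N^{i}$ generates $U^{i}$ as a group.
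\end{proof}

The next two lemmas describe $\T_{cg}$ and its intersection with $\T_{D}$.

\begin{lemma}\label{lem_cg}
We have $\Hom(\T_{C},\T_{\RR})=0$. The subcategory $\T_{cg}$ is stable, and consists of the objects $X$ that admit a fiber sequence $C\to X\to V$ with $C\in\T_{C}$ and $V\in\T_{\RR}$.
\end{lemma}

\begin{proof}
There is no non-zero map from a compact module to a vector module. As vector modules are injective, the first claim follows from (D3).

Let $\mathcal{E}$ be the subcategory of objects admitting a fiber sequence as stated. It is closed under shifts. Given $f\colon X\to X'$ in $\mathcal{E}$, with fiber sequences $C\to X\to V$ and $C'\to X'\to V'$, the composite $C\to X\to X'\to V'$ vanishes. So $f$ extends to a map of fiber sequences, and taking cones shows that the cone of $f$ lies in $\mathcal{E}$. Thus $\mathcal{E}$ is stable, and we must show that $\mathcal{E}=\T_{cg}$.

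An object of $\mathcal{E}$ is the cone of a morphism $V[-1]\to C$ from a complex of vector modules to a complex of compact modules. As vector modules are projective, this morphism is represented by a chain map. Its mapping cone has the compactly generated terms $V^{i}\oplus C^{i}$. Hence $\mathcal{E}\subseteq\T_{cg}$.

For the converse it suffices, by (D1), to treat a single compactly generated module $G$. As a group, $G\cong\RR^{a}\times\ZZ^{b}\times C$ by (G1). Here $C$ is the largest compact subgroup, and $\RR^{a}\times C$ is the sum of $C$ and the identity component. Both are therefore preserved by all continuous endomorphisms, so $C\subseteq\RR^{a}\times C\subseteq G$ is a filtration by closed submodules. Its graded pieces are a compact module, a vector module and a finitely generated discrete module. All three lie in $\mathcal{E}$, the last by Lemma \ref{lem_mink}. So $G\in\mathcal{E}$.
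\end{proof}

\begin{lemma}\label{lem_cap}
The inclusion of the finitely generated discrete modules induces an equivalence $\Db(\Mod_{fg}(\OO))\overset{\sim}{\longrightarrow}\T_{cg}\cap\T_{D}$.
\end{lemma}

\begin{proof}
As for any Noetherian ring, $\Db(\Mod_{fg}(\OO))$ is equivalent to the subcategory of $\Db(\Mod(\OO))\simeq\T_{D}$ of complexes with finitely generated cohomology. It maps into $\T_{cg}$, since finitely generated $\OO$-modules are finitely generated groups.

Conversely, let $X$ be a bounded complex of compactly generated modules which lies in $\T_{D}$. By Lemma \ref{lem_ff} the map $X_{\delta}\to X$ is an isomorphism in $\T$, so it suffices to show that $X_{\delta}$ has finitely generated cohomology. The mapping cone $E$ of this map is zero in $\T$. By (D2), each $d\colon E^{i-1}\to Z^{i}(E)$ is open. The subcomplex $X\subseteq E$ is degreewise open, because $E^{i}=X_{\delta}^{i+1}\oplus X^{i}$. Hence $d(X^{i-1})$ is open in $Z^{i}(E)$, and so in $Z^{i}(X)$. Thus
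\[
H^{i}(X_{\delta})=Z^{i}(X)/d(X^{i-1})
\]
is a discrete quotient of $Z^{i}(X)$. The latter is compactly generated by (G2), so the quotient is generated by a finite set.
\end{proof}

\section{Proof of the main theorem}

We recall two formal facts and include their proofs. The first is the second isomorphism theorem for Verdier quotients. It is an instance of the usual cofinality criterion for localizing a subcategory \cite[Ch.~I, Proposition 3.3]{Har}.

\begin{lemma}\label{lem_iso}
Let $\mathcal{A}$ and $\mathcal{B}$ be stable subcategories of a stable $\infty$-category $\mathcal{S}$. Suppose that every $X\in\mathcal{S}$ admits a fiber sequence $A\to X\to B$ with $A\in\mathcal{A}$ and $B\in\mathcal{B}$. Then $\mathcal{B}/(\mathcal{A}\cap\mathcal{B})\to\mathcal{S}/\mathcal{A}$ is an equivalence.
\end{lemma}

\begin{proof}
We work in the homotopy categories. The map $X\to B$ becomes invertible in $\mathcal{S}/\mathcal{A}$, so the functor is essentially surjective. For $B_{1},B_{2}\in\mathcal{B}$ we have
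\[
\Hom_{\mathcal{S}/\mathcal{A}}(B_{1},B_{2})=\colim_{B_{2}\to X}\Hom_{\mathcal{S}}(B_{1},X),
\]
where the colimit runs over the filtered category of maps $B_{2}\to X$ with cone in $\mathcal{A}$. The same colimit, taken over the full subcategory where $X\in\mathcal{B}$, computes morphisms in $\mathcal{B}/(\mathcal{A}\cap\mathcal{B})$. This subcategory is cofinal. Indeed, given $B_{2}\to X$, choose $X\to B$ as in the hypothesis. The composite $B_{2}\to B$ again has its cone in $\mathcal{A}$, by the octahedral axiom.
\end{proof}

\begin{lemma}[Eilenberg swindle]\label{lem_swindle}
For every localizing invariant, $K(\T_{D})=K(\T_{C})=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_ff}, these are the values of $K$ on the exact categories of discrete and of compact modules. Each has an exact endofunctor $S$ with $S\cong\mathrm{id}\oplus S$, namely $X\mapsto\bigoplus_{\mathbb{N}}X$ and $X\mapsto\prod_{\mathbb{N}}X$ respectively. As $K$ preserves finite products, $K(S)=\mathrm{id}+K(S)$. So the identity map is zero.
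\end{proof}

\begin{theorem}\label{thm_main}
Each localizing invariant $K\colon\Cat\to\mathsf{A}$ gives rise to a canonical fiber sequence
\[
K(\OO)\longrightarrow K(\RR)^{r}\oplus K(\CC)^{s}\longrightarrow K(\LCA_{\OO}).
\]
The first map is induced by $\OO\to\OO_{\RR}\cong\RR^{r}\times\CC^{s}$, and the second by the inclusion of the vector modules.
\end{theorem}

\begin{proof}
(Step 1) Write $\mathcal{F}:=\Db(\Mod_{fg}(\OO))$ and identify it with $\T_{cg}\cap\T_{D}$ by Lemma \ref{lem_cap}. The inclusions induce a map of fiber sequences
\begin{equation}\label{eq_square}
\vcenter{\xymatrix{
K(\mathcal{F}) \ar[r] \ar[d]_{K(i)} & K(\T_{D}) \ar[r] \ar[d] & K(\T_{D}/\mathcal{F}) \ar[d]^{\sim} \\
K(\T_{cg}) \ar[r] & K(\T) \ar[r] & K(\T/\T_{cg}).
}}
\end{equation}
The right vertical arrow is an equivalence by Proposition \ref{prop_open} and Lemma \ref{lem_iso}, so the left square is bicartesian. As $K(\T_{D})=0$, this square is a fiber sequence
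\begin{equation}\label{eq_seq}
K(\mathcal{F})\overset{K(i)}{\longrightarrow}K(\T_{cg})\longrightarrow K(\T).
\end{equation}

(Step 2) Consider the inclusion and the quotient functor
\[
\T_{\RR}\overset{j}{\longrightarrow}\T_{cg}\overset{q}{\longrightarrow}\T_{cg}/\T_{C}.
\]
By Lemma \ref{lem_cg}, we have $\T_{C}\cap\T_{\RR}=0$, and Lemma \ref{lem_iso} applies to $\T_{C},\T_{\RR}\subseteq\T_{cg}$. So $qj$ is an equivalence. As $K(\T_{C})=0$, the map $K(q)$ is an equivalence, and hence so is $K(j)$.

(Step 3) The exact functor $M\mapsto M_{\RR}$ induces a functor $b\colon\mathcal{F}\to\T_{\RR}$. The maps $M\to M_{\RR}$ form a natural transformation $i\to jb$, which $q$ inverts by Lemma \ref{lem_mink}. As $K(q)$ is an equivalence, we get $K(i)\simeq K(j)K(b)$. Using Step 2, Equation \ref{eq_seq} becomes
\begin{equation}\label{eq_final}
K(\Mod_{fg}(\OO))\overset{K(b)}{\longrightarrow}K(\Mod_{fg}(\OO_{\RR}))\longrightarrow K(\LCA_{\OO}).
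\end{equation}
Its construction involves no choices, since Proposition \ref{prop_open} only served to show that a given functor is an equivalence. Finally, $\OO$ is a Dedekind domain and $\OO_{\RR}\cong\RR^{r}\times\CC^{s}$ is semisimple. So $\mathcal{F}\simeq\Perf(\OO)$ and $\T_{\RR}\simeq\Perf(\RR)^{r}\times\Perf(\CC)^{s}$, and $b$ is extension of scalars.
\end{proof}

\begin{remark}\label{rmk_orders}
Up to Equation \ref{eq_final}, we used only that $\OO$ is free of finite rank over $\ZZ$ and that $\OO_{\RR}$ is semisimple. Commutativity plays no role, provided one lets Pontryagin duality exchange left and right modules. So the same proof gives Equation \ref{eq_final} for any order in a finite-dimensional semisimple $\mathbb{Q}$-algebra, which is \cite[Theorem 1.1]{BHR}.
\end{remark}

\end{document}
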